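# Well-posedness beyond blow-up for the nonlinear aggregation equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence, uniqueness and stability of measure solutions of $\partial_t\rho+\operatorname{div}(a(\nabla W*\rho)\rho)=0$ on $\mathbb R^d$. The potential $W$ has an attractive conical tip, and $a$ is the gradient of any smooth function with positive definite Hessian. No regularity, symmetry or smallness of the data is needed. Such results were known only for $a=\mathrm{id}$ or for $d=1$.

## 1. Introduction and results

Smooth solutions of the aggregation equation
$$\partial_t\rho+\operatorname{div}\big(a(\nabla W*\rho)\,\rho\big)=0\qquad\text{on }\mathbb R^d\tag{1}$$
can blow up in finite time when $W$ has an attractive tip [2]. Two theories continue them as measures.

* **The case $a=\mathrm{id}$, any $d$.** Carrillo, Di Francesco, Figalli, Laurent and Slepčev [4] proved well-posedness for semiconcave $W$ by Wasserstein gradient flows; see also [6]. Carrillo, James, Lagoutière and Vauchelet [5] constructed the corresponding Filippov flow.
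* **Nonlinear $a$, $d=1$.** James and Vauchelet [8, 9] proved well-posedness using duality solutions and Kružkov's method. They name the restriction to one dimension as the main drawback of their approach [9, 10].

To my knowledge, neither global existence nor uniqueness was known for nonlinear $a$ and $d\ge2$. Both theories rely on a one-sided Lipschitz bound for the velocity, and this bound fails. Near an atom of mass $m$ at the origin, in an external field $E$, the velocity gradient is $-m|x|^{-1}Da(E-me)P_e$. Here $e=x/|x|$ and $P_e$ is the projection onto $e^\perp$. Its symmetric part has a positive eigenvalue of order $1/|x|$, unless $e$ is an eigenvector of $Da(E-me)$. This is related to the failure of contractivity for gradient flows in non-Euclidean norms [12].

We make the following assumptions.

* **(W)** $W(x)=-|x|+V(x)$, where $V$ is even and $\nabla V$ is bounded and Lipschitz.
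* **(A)** $a=\nabla A$, where $A\in C^\infty(\mathbb R^d)$ and $D^2A>0$.

They cover $W=-|x|$ and $W=e^{-|x|}$. They also cover saturated velocities such as $a(E)=E/\sqrt{1+|E|^2}$, and velocities $a(E)=\int_{|v|\le1}v\,\varphi(v\cdot E)\,dv$ with smooth $\varphi$, $\varphi'>0$, of the kind arising in kinetic chemotaxis [7]. Unit mass and unit slope at the tip are normalisations, obtained by rescaling $a$.

Put $e(x)=x/|x|$, $e(0)=0$, and $\nabla W=-e+\nabla V$ everywhere. A *solution* is a narrowly continuous curve of probability measures that satisfies the equation in distributions.

**Theorem 1.** *Let $d\ge1$ and assume (W), (A).*

1. *For every probability measure $\rho_0$, equation (1) has exactly one solution on $[0,\infty)$ starting from $\rho_0$. It is the push-forward of $\rho_0$ by a flow of characteristics.*
2. *If $\rho_0^j\to\rho_0$ narrowly, then $\rho^j_t\to\rho_t$ narrowly, locally uniformly in $t$. In particular, (1) is the mean-field limit of its sticky particle system for all times.*
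3. *If $W$ is replaced by $W*\varphi_j$, where $\varphi_j$ are standard even mollifiers, the solutions converge to $\rho$ in the same sense.*

For nonlinear $a$, the velocity of an atom involves a modelling choice. James and Vauchelet use the Vol'pert average
$$b(E,m)=\frac1{2m}\int_{-m}^m a(E+s)\,ds\qquad(d=1)$$
instead of $a(E)$. We treat both conventions, and many others, by studying
$$\partial_t\rho+\operatorname{div}\Big(b\big(\nabla W*\rho(x),\rho(\{x\})\big)\rho\Big)=0.\tag{2}$$

Let $\mathbb B=\{|E|\le1+\|\nabla V\|_\infty\}$. Call a smooth function $b(E,m)=a(E)+O(m^2)$ *admissible* if there is $c_0>0$ with the following property. For all $E\in\mathbb B$ and all measures $\nu\ge0$ of mass $|\nu|\le1$, with $f=-e*\nu$,
$$\int f(x)\cdot b\big(E+f(x),\nu(\{x\})\big)\,d\nu\ \ge\ c_0|\nu|\,(\nu\otimes\nu)(\{x\ne y\}).\tag{3}$$
This says that an isolated cluster contracts in a constant external field.

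**Theorem 2.** *Statements 1 and 2 hold for (2) with every admissible $b$. The law $b(E,m)=a(E)$ is admissible in every dimension, and the Vol'pert law is admissible for $d=1$.*

With the Vol'pert law, (2) is the equation of [9]. We therefore recover its duality solutions whenever both sets of hypotheses hold. We do not cover degenerate $a$, which [9] allows on the line, and we claim no rate in statement 2.

**Strategy.** The main difficulty is uniqueness. Let $\xi$ be the difference of two Lagrangian solutions, $F$ the field, and $G=(Da)^{-1}$. The natural distance is $\int\xi\cdot G(F)\xi$, but $\dot F$ is unbounded. We control it in three steps.

* A three-point inequality shows that each dyadic level of mass amplifies an error $\varepsilon$ by at most a power of $1/\varepsilon$. Only $O(\log\log(1/\varepsilon))$ levels matter.
* A weight built from the two-body problem cancels the contribution of particles falling onto an atom.
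* The resulting bound is exactly borderline for an Osgood argument. Suitable cut-offs make its constant arbitrarily small.

The first step is inspired by the symmetrisation of Riesz kernels and its link with Wolff potentials [11]. The use of decreasing weights is in the spirit of Bressan, Liu and Yang [3]. Approximation by atoms follows [4, 9].

## 2. Admissibility, existence and compactness

**Admissibility.** Let $Da\ge c_1I$ on the unit neighbourhood of $\mathbb B$. We have $\int f\,d\nu=0$ and
$$\int|f|^2d\nu=\iiint e(x-y)\cdot e(x-z)\,d\nu^{\otimes3}\ge\tfrac13|\nu|\,(\nu\otimes\nu)(\{x\neq y\}).$$
Indeed, the cyclic sum of the integrand is at least $1$ unless all three points coincide. For distinct points it is the sum of the cosines of a triangle.

It suffices to bound the left side of (3) below by $c_1\int|f|^2d\nu$. For $b=a$ this is monotonicity. For the Vol'pert law, parametrise $\nu$ by quantiles $\mu\in[0,|\nu|]$ and put $s=|\nu|-2\mu$. Then $f$ is obtained from $s$ by averaging over the interval belonging to each atom. The left side of (3) equals $\int f\,a(E+s)\,d\mu$. Chebyshev's integral inequality bounds it below by $c_1\int fs\,d\mu=c_1\int f^2d\mu$.

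Taking $\nu=m\delta_0+\tau\delta_e$ in (3) and letting $\tau\to0$ gives
$$e\cdot\big(a(E-me)-b(E,m)\big)\le-2c_0m\qquad(|e|=1).\tag{4}$$

**Lagrangian form.** The superposition principle [1, Theorem 8.2.1] states that a narrowly continuous probability solution of a continuity equation with bounded Borel velocity is the law of a random integral curve.

From now on $x,y,z$ are *labels* in an atomless standard probability space $(\Omega,dx)$, and $|Z|$ is the measure of $Z\subset\Omega$. Solutions of (2) are exactly the laws of families of Lipschitz curves satisfying
$$\dot X_x=v_x:=b(F_x,m_x),\qquad F_x=\int\nabla W(X_x-X_y)\,dy,\qquad m_x=|\{y:r_{xy}=0\}|.\tag{5}$$
Here $r_{xy}=|X_x-X_y|$, and we put $e_{xy}=e(X_x-X_y)$. Differential relations hold for almost all times and labels. We often use that the derivative of a Lipschitz function vanishes almost everywhere on a level set.

**Existence.** For finitely many atoms, solve the ordinary differential equation (5) up to the first collision, merge the colliding atoms, and repeat. This gives a global solution.

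Now let $X^j$ be any solutions whose initial laws converge. Velocities are uniformly bounded. By Prokhorov's and Skorokhod's theorems we may assume, along a subsequence, that $X_x^j\to X_x$ uniformly on $[0,T]$ for a.e. $x$. We claim that $X$ solves (5).

Take a $C^1$ function $\varphi$ with $\varphi(r)=r$ on $[0,\delta]$, constant on $[2\delta,\infty)$, and $0\le\varphi'\le1$. Put
$$I_j(t)=-\frac d{dt}\frac12\iint\varphi(r^j_{xy})=-\iint\varphi'(r^j_{xy})\,e^j_{xy}\cdot v^j_x .$$
Then $\int_0^TI_j\le\delta$.

Fix $t$, and let $Z$ be the label set of an atom of $X(t)$. On $Z$ we have $F_x^j=E_Z-\int_Ze^j_{xy}dy+o(1)$ with a constant $E_Z$. Labels outside $Z$ contribute $o(1)$ to $m^j_x$. Applying (3) to each $Z$ gives
$$I_j(t)\ge c_0\iint m_x\mathbf 1_{\{r_{xy}=0<r^j_{xy}\}}-C\iint\mathbf 1_{\{0<r_{xy}\le2\delta\}}-o(1),$$
with a uniformly bounded error.

Integrate in time, then let $j\to\infty$ and $\delta\to0$. Since $m_x>0$ for a.e. pair with $r_{xy}=0$, the set $\{r=0<r^j\}\subset[0,T]\times\Omega^2$ has measure tending to zero. Hence $e^j,m^j,v^j$ converge in measure to $e,m,v$. This proves the claim, and therefore existence. Once uniqueness is known, it also proves statement 2.

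**Mollified potentials.** Let $b=a$, let $X^j$ solve the mollified problem, and extract a limit $X$ as above. Along a further subsequence, $F^j\rightharpoonup\bar F$ in $L^2([0,T]\times\Omega)$. Here $\bar F_x-F_x$ is the integral of an antisymmetric kernel supported in $\{r_{xy}=0\}$, and $\dot X_x=\dot X_y$ on that set. By the chain rule,
$$\int_0^T\!\!\int F^j\cdot\dot X^j\ \longrightarrow\ \frac12\iint\big[W(X_x-X_y)\big]_0^T=\int_0^T\!\!\int\bar F\cdot\dot X.$$
Minty's monotonicity argument gives $\dot X=a(\bar F)$. As $a$ is injective, $\bar F-F$ is constant on each atom. It also has mean zero there, so $\bar F=F$. Thus statement 3 follows from uniqueness as well.

It remains to prove the following.

**Proposition 3.** *Two solutions $X,Y$ of (5) with $X(0)=Y(0)$ coincide.*

Two solutions of (2) with the same datum can be coupled in this way, independently given the initial position. So Proposition 3 implies uniqueness. Applied to two copies of one solution, it shows that the path is a function of its initial point, which gives the flow.

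## 3. Localisation and notation

Suppose Proposition 3 fails. After a time shift, $X(0)=Y(0)$ but $X\not\equiv Y$ on every interval $[0,T]$. Tildes denote quantities computed from $Y$.

We fix five parameters in the following order, each in terms of the preceding ones:
$$\theta\text{ small},\qquad K\text{ large},\qquad N\text{ large},\qquad\gamma\text{ small},\qquad\eta\text{ small}.$$
Constants $c,C$ depend only on $d,W,a,b$. Constants such as $c_\theta,C_K,C_\gamma$ may also depend on the named parameter and on earlier ones. A constant $C_*$ may depend on all five and on $\rho_0$. Finally, $n$ is an arbitrarily large integer, and
$$2^n\le L\le4^n,\qquad\varepsilon=\exp(-L),\qquad\mu_0=2^{-6n}\le L^{-3},\qquad\mu_1=18\mu_0 .$$

Call the label set $J$ of an atom of $\rho_0$ *heavy* if $|J|\ge\eta/2$. Choose $r_1<1$ with two properties. The closed $r_1$-ball around each heavy atom has initial mass at most $|J|+\eta^2$. After removing the heavy atoms, every closed $r_1$-ball has initial mass less than $\eta$.

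Put $r_0=\eta^2r_1$, and take $T$ so small that no particle moves more than $\eta r_0$.

**Lemma 4.** *The following hold on $[0,T]$ for both solutions.*

(a) *Each heavy $J$ stays at a single point $X_J(t)$. The $10r_0$-ball around it has mass at most $|J|+\eta^2\le2|J|$.*

(b) *If $0<r_{xJ}\le10r_0$, then $\dot r_{xJ}\le-c|J|$.*

(c) *A ball of radius at most $r_0$ containing no $X_J$ has mass less than $\eta$.*

*Proof.* The mass bounds follow from the choice of $r_1$ and $T$. Within distance $11r_0$ of $X_J(0)$, the field $F_x+\int_Je_{xy}dy$ is spatially constant up to $O(\eta^2)$. Labels outside $J$ contribute at most $\eta^2$ to $m_x$ there. So (3) gives
$$\frac d{dt}\frac12\iint_{J^2}r_{xy}\le-(c_0|J|-C\eta^2)\iint_{J^2}\mathbf 1_{\{r_{xy}>0\}}\le0 .$$
This proves (a). In the same way (4) gives (b). ∎

Write $\hat r=r+\varepsilon$ for any length $r$. Let $\Delta_{xyz}$ be the diameter of $\{X_x,X_y,X_z\}$, and put $k_{xyz}=(\varepsilon+\Delta_{xyz})^{-1}$. For $r_{xy}>0$ define
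$$\sigma_{xy}=\hat r_{xy}\int k_{xyz}\,dz,\qquad\sigma^o_{xy}=\hat r_{xy}\int_{r_{yz}>0}k_{xyz}\,dz .$$
Then $\sigma_{xy}=\sigma_{yx}=m_y+\sigma^o_{xy}\le1$ and $m_x\le\sigma^o_{xy}$. Set both quantities to zero if $r_{xy}=0$. We have
$$|e_{xz}-e_{yz}|\le\frac{4r_{xy}}{\Delta_{xyz}}\le4\hat r_{xy}k_{xyz},\qquad|F_x-F_y|+|v_x-v_y|\le C(\sigma_{xy}+r_{xy}).\tag{6}$$

A *ranking* of the labels by a function is a measure-preserving map $y\mapsto\mu_y\in[0,1]$ along which the function is nondecreasing. Let $\ell_x(\mu)$ be the least radius of a closed ball about $X_x$ with mass at least $\mu$. Define
$$\mathcal W_x=\int\frac{\sigma_{xy}}{\hat r_{xy}}dy,\qquad\mathcal W^o_x=\iint_{r_{yz}>0}k_{xyz}\,dy\,dz,\qquad\mathcal W^\nu_x=\int_{m_x<\mu<\nu}\frac{\mu\,d\mu}{\hat\ell_x(\mu)}.$$
Ranking by distance from $X_x$ shows that $\mathcal W_x\asymp\mathcal W_x^1$. Also $\int\sigma^o_{xy}/\hat r_{xy}\,dy\le\mathcal W^o_x$.

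Let $d_x=\min(r_0,\min_Jr_{xJ})$. Put $\kappa_x=|J|/\hat d_x$ if $0<r_{xJ}<r_0$, and $\kappa_x=0$ if there is no such $J$. Finally, set
$$u_x^\mu=\mathbf 1_{\{m_x\le2\mu/3\}}\sup_{\mu\le\nu\le1}\frac\nu{\hat\ell_x(\nu)},\qquad S=1+\int(\mathcal W_x+\kappa_x+u_x^{\mu_0})\,dx .$$

We will use two bounds repeatedly:
$$\int_{d_y>0}\frac{dy}{\hat d_y}+\iint_{r_{yz}>0}\frac{dy\,dz}{\hat d_x+\Delta_{xyz}}\le C_*S,\tag{7}$$
$$\int\frac{\sigma_{xy}\sigma^o_{xy}}{\hat r_{xy}}\,dy\le2\eta\,\mathcal W^o_x+C_*S.\tag{8}$$
In (7), the last denominator dominates $\hat d_y$ and $\hat d_z$, and it exceeds $r_0$ if $d_y=d_z=0$. For (8), Lemma 4(c) gives $\sigma_{xy}\le2\eta$ when $\hat r_{xy}\le\eta\hat d_x$. The remaining $y$ are covered by (7).

We also need the regularised quantities
$$F_x^\varepsilon=F_x+\int(1-r_{xy}/\varepsilon)_+e_{xy}\,dy,\qquad m_x^\varepsilon=\int(1-r_{xy}/\varepsilon)_+\,dy .$$
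By (6) and the definitions, for any $y$ with $r_{xy}>0$,
$$|\dot F^\varepsilon_x|+|\dot m^\varepsilon_x|\le C(\mathcal W_x+1),\qquad|F^\varepsilon_x-F_x|+|m^\varepsilon_x-m_x|\le4\sigma^o_{yx}.\tag{9}$$

## 4. Estimates for one solution

Recall that $G=(Da)^{-1}$. For fixed $x$, let $r_y^*\asymp r_{xy}$ be the length of $X_x-X_y$ in the metric $G(F_x^\varepsilon)$.

**Lemma 5.** *Rank the labels by $r_y^*$. For $\nu\le\eta$,*
$$\int_{\mu_y<\nu}\big(\dot r^*_y-C(\mathcal W_x+1)\hat r_{xy}\big)\,dy\le-c\,(\nu^2-m_x^2)_+ .$$

*Proof.* We may assume $m_x<\nu$. For $r_{xy}>0$, Taylor's formula, (6) and (9) give
$$G(F^\varepsilon_x)(v_x-v_y)=F_x-F_y+O(\sigma_{xy}^2+r_{xy}).$$
Moreover $\sigma_{xy}^2\le C(m_x^2+\hat r_{xy}\mathcal W_x)$, because $\hat r_{xy}k_{xyz}k_{xyz'}\le2k_{xzz'}$. Put
$$\beta_{xyz}=e_{xy}\cdot(e_{xz}-e_{yz}).$$
This is nonnegative since $e$ is monotone. We obtain
$$\dot r^*_y\le-c\int\beta_{xyz}\,dz+Cm_x^2+C(\mathcal W_x+1)\hat r_{xy}.$$

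Suppose $r_z^*\le r_y^*$. Then $(X_z-X_y)\cdot G(F^\varepsilon_x)(X_y-X_x)\le0$. Ellipticity therefore gives $e_{xy}\cdot e_{yz}\le1-2c'$ for a fixed $c'>0$.

Partition the directions from $X_x$ into a bounded number of cones, within each of which scalar products of unit vectors exceed $1-c'$. Then $\beta_{xyz}\ge c'$ whenever $\mu_z\le\mu_y$ and $z$ lies in the cone of $y$. Also $\beta_{xyz}=1$ when $X_z=X_x$. Cauchy–Schwarz over the cones yields
$$\int_{m_x<\mu_y<\nu}\int\beta_{xyz}\,dz\,dy\ge c\big((\nu-m_x)^2+m_x(\nu-m_x)\big).$$
This absorbs the term $Cm_x^2(\nu-m_x)$, since $m_x\le\eta$. ∎

Say that a function $f(t)$, depending on $n$ and $L$, has *budget $B$* if there are functions $H_L:[0,T]\to[0,B]$, nonincreasing in $L$, such that
$$\int_s^tf\le L\big(H_L(t)-H_L(s)\big)+\operatorname{poly}(n)\qquad(0\le s<t\le T).$$
Here $\operatorname{poly}$ is a fixed polynomial with coefficients of type $C_*$. Budgets add. Define
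$$R=\int\!\!\int_{\mu_0/2}^1u_x^\mu\,\frac{d\mu}\mu\,dx,\qquad M_x=\sum_{i\ge0:\ \mu_0(K/4)^i\le1}u_x^{\mu_0(K/4)^i},\qquad M=\int M_x\,dx.$$

**Lemma 6.** (a) *The functions $S,R,M$ have budgets $C$, $Cn$ and $C(1+n/\log K)$ respectively.*

(b) *There are functions $\lambda^0_x$, Lipschitz in time, with*
$$0\le\lambda_x^0\le\frac C{L^2},\qquad\dot\lambda_x^0\ge\mathcal W_x^{\mu_1}-C_*S,\qquad|\lambda^0_x-\lambda^0_y|^2\le\frac{C_*r_{xy}}L\Big(1+\frac{\sigma_{xy}}{\hat r_{xy}}\Big).$$

*Proof.* Put $\bar\kappa=\int\kappa_x\,dx$. If $d_x>0$ and $\nu\ge\eta$, Lemma 4 gives
$$\nu/\hat\ell_x(\nu)\le2\kappa_x+1/r_0.\tag{10}$$
If $d_x=0$, it gives $\mathcal W_x\le C\bar\kappa+C_*$. So in all cases
$$\mathcal W_x\le C(\mathcal W_x^\eta+\kappa_x+\bar\kappa)+C_*.\tag{11}$$

Let $h(r)=\log(1+1/\hat r)$ and $\phi_x^\nu=\max_{|Z|=\nu}\int_Zh(r^*_y)\,dy$. At almost every time this maximum may be differentiated with a maximiser held fixed. The function $|h'|$ is decreasing and lies between $1/\hat r-1$ and $1/\hat r$. Hence Lemma 5 and the layer-cake formula give
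$$\dot\phi_x^\nu\ge c\mathcal W_x^\nu-C\nu(\mathcal W_x+1)\qquad(\nu\le\eta).\tag{12}$$
By (11) and Lemma 4(b), the function $\phi_x=\phi^\eta_x+h(d_x)$ satisfies
$$\dot\phi_x\ge c(\mathcal W^\eta_x+\kappa_x)-C\eta\bar\kappa-C_*.\tag{13}$$

Thus $\int(\mathcal W_x+\kappa_x)\,dx\le C\frac d{dt}\int\phi_x\,dx+C_*$. Note that
$$h(r)=L\min\big(1,L^{-1}\log^+(1/r)\big)+O(1).$$
Using this expression with Euclidean distances shows that $\int(\mathcal W_x+\kappa_x)\,dx$ has budget $C$.

Next, for $\mu_0/2\le\mu\le\eta$ put
$$\mathsf t_x=\min_{\mu\le|Z|\le\eta}|Z|^{-2}\int_Z(r^*_y+\varepsilon)\,dy .$$
Lemma 5 gives $\dot{\mathsf t}_x\le-c\mathbf 1_{\{m_x\le2\mu/3\}}+C(\mathcal W_x+1)\mathsf t_x$. Also $\mathsf t_x\le C\hat\ell_x(\nu)/\nu$ for $\mu\le\nu\le\eta$. Therefore
$$u_x^\mu\le C\frac d{dt}\log(1+1/\mathsf t_x)+C(\mathcal W_x+\kappa_x)+C_* .$$
Here the levels $\nu\ge\eta$ are covered by (10) if $d_x>0$. If $d_x=0$, then $\nu\ge3m_x/2$ forces $\ell_x(\nu)\ge r_0$. For $\mu>\eta$ the same bound holds without the first term.

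Let $\mathsf t^0_x$ be defined with $r_{xy}$ in place of $r_y^*+\varepsilon$. It does not depend on $L$, and
$$\log(1+1/\mathsf t_x)=\min\big(L,\log^+(1/\mathsf t_x^0)\big)+O(n).$$
So $\int u_x^\mu\,dx$ has budget $C$, uniformly for $\mu\in[\mu_0/2,1]$. This proves (a).

For (b), take $\lambda^0_x=C(\phi_x^{\mu_1}+C\mu_1\phi_x)$. Then $\lambda_x^0\le C\mu_0L$, and the derivative bound follows from (11)–(13).

Changing the centre from $x$ to $y$ changes $F^\varepsilon$ by at most $Cr_{xy}(1+\int k_{xyz}dz)$. In a fixed metric it changes $h(r_z^*)$ by at most $CLr_{xy}k_{xyz}$. The same bound with $z\in J$ controls $h(d_x)$. Since $|rh'(r)|\le1$, we get
$$|\lambda^0_x-\lambda^0_y|\le C_*Lr_{xy}(1+\sigma_{xy}/\hat r_{xy}).$$
Multiply this by $|\lambda^0_x-\lambda^0_y|\le C/L^2$. ∎

The next lemma bounds local rates by $R$ and $M$. Define the smoothed mass
$$s_x(\ell)=\int(1+\hat r_{xy}/\ell)^{-2}dy,$$
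which is increasing in $\ell$, and put
$$\mathcal T_z=\iint_{r_{xy}>0}k_{xyz}\,\mathbf 1_{\{Km_x\le s_x(1/k_{xyz})\}}\,dx\,dy .$$

**Lemma 7.** *For $0<\tau\le1$,*
$$\iint_{r_{xy}>0}\min(k_{xyz},\tau/\hat r_{xy})\,dx\,dy\le C(\mathcal W_z^{\mu_1}+S+\tau R),\tag{14}$$
$$\mathcal T_z\le C(\mathcal W_z^{\mu_1}+\tau\mathcal W^o_z+M/\tau).\tag{15}$$
*For $\tau=1$, the left side of (14) is $\mathcal W_z^o$.*

*Proof.* Let $\mu_x^+$ and $\mu_x^-$ be the masses of the closed and open balls about $X_z$ of radius $r_{xz}$. Put $\mu=\max(\mu_x^+,\mu_y^+)$. Pairs with $\mu\le\mu_1$ contribute at most $2\mathcal W_z^{\mu_1}$ to either integral. Consider the other pairs.

For (14), assume $m_x\le m_y$ by symmetry. We have $k_{xyz}\le2/\hat\ell_x(\mu_0)$. Rank $y$ by distance from $X_x$ and put $\nu=\max(\mu_y,2m_x)$, so that $r_{xy}\ge\ell_x(\nu)$. For fixed $x$ there are three contributions:

* Labels with $\nu\le\mu_0$ give at most $2u_x^{\mu_0}$.
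* Labels with $\nu=\mu_y>\mu_0$ give at most $\tau\int_{\mu_0}^1u_x^\nu\,d\nu/\nu$.
* Labels with $\nu=2m_x>\mu_0$ give at most $2\tau m_x/\hat\ell_x(2m_x)$. This is at most $\tau u_x^{\nu'}$ for every $\nu'\in[3m_x/2,2m_x]$.

Integrating in $x$ proves (14).

For (15), put $\mu_*=\max(Km_x/2,\mu_0)$. If $\mu_*\le1$, one of the levels defining $M_x$ lies in $[3m_x/2,\mu_*]$. Thus $\nu/\hat\ell_x(\nu)\le M_x$ for $\mu_*\le\nu\le1$, and so
$$s_x(\ell)\le\mu_*+\ell M_x .$$
For our pairs, $s_x(1/k_{xyz})\ge\max(Km_x,\mu/9)\ge2\mu_*$. It follows that $k_{xyz}\le18M_x/\mu$.

For fixed $x$, the integral of $1/\mu$ over $\{y:\mu_y^-<\mu_x^+/\tau\}$ is at most $1+1/\tau$. Indeed, apart from one sphere, this set has mass at most $\mu_x^+/\tau$. These pairs therefore contribute at most $CM/\tau$. The remaining pairs have $\mu_x^+\le\tau\mu_y^-$, and they contribute at most
$$\tau\int\frac{\mu_y^-}{\hat r_{yz}}\,dy\le2\tau\mathcal W_z^o.\qquad∎$$

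## 5. The two-body weight

For $|e|=1$, $E\in\mathbb B$ and $0\le m\le1$, put
$$U=\frac{a(E-me)-b(E,m)}m,\qquad g=P_eU .$$
The function $U$ is smooth and equals $-Da(E)e$ at $m=0$. By (4), $e\cdot U\le-c$. For $\xi\ne0$, define a vector $\Gamma(F,\xi)$ by
$$\Gamma(F,\xi)\cdot w=\frac{\xi\cdot DG(F)[w]\,\xi}{\xi\cdot G(F)\xi}.$$

**Lemma 8.** *There is a smooth function $\psi(e,E,m)$ with $\|\psi\|_{C^1}\le C/\theta$ whose spherical gradient satisfies, for $F\in\mathbb B$,*
$$\nabla_e\psi-P_e\Gamma(F,\xi)=-\frac g\theta+O\Big(|g|+\frac{|P_e\xi|}{|\xi|}+|F-E+me|\Big).$$

*Proof.* Put
$$\Lambda=\frac{A(E-me)-A(E)+m\,b(E,m)\cdot e}{m^2},\qquad\Xi=U\cdot G(E-me)U\ge c .$$
Both are smooth, and $2\Lambda=\Xi=e\cdot Da(E)e$ at $m=0$. Let $\Theta\in C^\infty(\mathbb R)$ equal $\log$ near the range of $\Xi$. Then $\psi_0=(\Theta(2\Lambda)-\Theta(\Xi))/m$ is smooth. For $w\perp e$,
$$\partial_w\Lambda=-g\cdot w,\qquad\partial_w\Xi=-2g\cdot w-m\,U\cdot DG(E-me)[w]U .$$
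Hence
$$\partial_w\psi_0=\Gamma(E-me,U)\cdot w-2\,\frac{\Theta'(2\Lambda)-\Theta'(\Xi)}m\,g\cdot w,$$
and the last quotient is bounded. The function $\Gamma$ is even and $0$-homogeneous in $\xi$, so $|\Gamma(F,\xi)-\Gamma(F,e)|\le C|P_e\xi|/|\xi|$. Apply this to both $\xi$ and $U$, and take $\psi=\psi_0+\Lambda/\theta$. ∎

From now on, $U,g,\psi$ are evaluated at $(e_{xy},F_y^\varepsilon,m_y^\varepsilon)$. We omit the indices $xy$ when no confusion can arise. Write $P_{xy}=P_{e_{xy}}$ and
$$\pi_{xyz}=|P_{xy}(e_{xz}-e_{yz})|,\qquad\pi=\int\pi_{xyz}\,dz\le4\sigma^o,\qquad\beta=\int\beta_{xyz}\,dz\in[m_y,4\sigma].$$
For $r=r_{xy}>0$ we claim
$$v_x-v_y=\beta U+O(\pi+\sigma\sigma^o+r).\tag{16}$$

To see this, write $F_x=F_y-m_ye-\Sigma+O(r)$, where $\Sigma=\int_{r_{yz}>0}(e_{xz}-e_{yz})\,dz=O(\sigma^o)$. Since $m_x\le\sigma^o$, Taylor's formula gives
$$v_x-v_y=m_yU(e,F_y,m_y)-Da(F_y)\Sigma+O(\sigma\sigma^o+r).$$
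Now use $\Sigma=(\beta-m_y)e+O(\pi)$, the relation $-Da(F_y)e=U(e,F_y,m_y)+O(m_y)$, and (9). This proves (16). In particular,
$$\dot r_{xy}\le-cm_y+C(\sigma^o+r).\tag{17}$$

## 6. The distance between two solutions

From now on $S$ stands for $S+\tilde S$. Define
$$\xi=X-Y,\qquad p_x=(|\xi_x|^2+\varepsilon)^{1/2},\qquad\bar p_x=p_x+\|p\|_{L^2},$$
$$\varrho_{xy}=r_{xy}+\tilde r_{xy},\qquad\delta_{xy}=|e_{xy}-\tilde e_{xy}|,\qquad\delta_x=\int\delta_{xy}\,dy .$$
The dissipation $D_{xy}=(\xi_x-\xi_y)\cdot(e_{xy}-\tilde e_{xy})$ satisfies
$$\tfrac12\varrho_{xy}\delta_{xy}^2\le D_{xy}\le\varrho_{xy}\delta_{xy}^2 .$$
Since $|m_x-\tilde m_x|\le\delta_x$, Taylor's formula gives
$$\dot\xi_x=-Da(F_x)\int(e_{xy}-\tilde e_{xy})\,dy+O\big((m_x+\delta_x)\delta_x+\bar p_x\big).\tag{18}$$

For $r_{xy}>0$ we also have
$$|P_{xy}\xi_x|^2\le2\min(p_x,p_y)^2+C(r_{xy}+p_x)D_{xy}.\tag{19}$$
This is trivial if $p_x\le p_y$. Otherwise use $|P_{xy}(\xi_x-\xi_y)|\le\varrho_{xy}\delta_{xy}$ and $\varrho_{xy}\le2r_{xy}+2p_x$.

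### Cut-offs

Put
$$\alpha_{xy}=\min\Big(1,\frac{\log(1+Nr_{xy}/p_x)}{\log(1+N)}\Big),\qquad\hat m_x=\int(1-\alpha_{xy})\,dy,$$
and let $m_x^o=|\{y:0<r_{xy}<p_x\}|$. Thus $m_x\le\hat m_x\le m_x+m_x^o$.

Let $\chi(u)$ equal $1$ for $u\le K^{-2}$ and $0$ for $u\ge K^{-1}$, and be affine in $\log u$ in between. Put
$$s_{xy}=s_x(\hat r_{xy}),\qquad\chi_{xy}=\chi(\hat m_x/s_{xy}),\qquad\omega_{xy}=\alpha_{xy}\chi_{xy}.$$
The factor $\alpha$ discards distances below the local error. The factor $\chi$ discards neighbours whose total mass is not much larger than $\hat m_x$.

Since $s_{xy}$ is at least a quarter of the mass of $\{z:r_{xz}\le r_{xy}\}$, we have $|\{y:s_{xy}\le u\}|\le4u$. Consequently, for large $n$,
$$\int(1-\omega)\,dy\le5K^2\hat m_x,\qquad\int|\partial_u\chi(u/s_{xy})|\,dy\le4K^2,\qquad\frac\omega r\le\min\Big(\frac2{\hat r},\frac N{p_x}\Big).\tag{20}$$

Define a modified field and a weight by
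$$\hat F_x=F_x+\int(1-\omega_{xy})e_{xy}\,dy,\qquad w_x=\exp\Big(\int\omega_{xy}\psi\,dy-K^3\hat m_x\Big).$$

**Lemma 9.** *Given $C$ and $\theta$, take $K$ and then $N$ large. Then*
$$\frac C\theta\int|\dot\omega|\,dy-K^3\dot{\hat m}_x\le\theta\mathcal W^o_x-\frac{(m_x^o)^2}{p_x\log N}+\frac{\delta_x^2+\bar p_x}{p_x}.\tag{21}$$
*If $p_y\le p_x$, then*
$$|\log w_x-\log w_y|\le C_K(\sigma_{xy}+m_x^o).\tag{22}$$

*Proof.* We have $\dot\alpha=0$ outside $\{0<r<p_x\}$. On that set, (17) gives
$$\log(1+N)\,\dot\alpha=\frac{\dot r-r\dot p_x/p_x}{r+p_x/N}\le-\frac{cm_y}{p_x}+C\Big(\frac{\sigma^o}{\hat r}+1+\frac{|\dot p_x|}{p_x}\Big).$$
Counting coincident and distinct pairs gives $\int_{0<r<p_x}m_y\,dy\ge(m_x^o)^2-3p_x\mathcal W^o_x$. By (18), $|\dot p_x|\le C(\delta_x+\bar p_x)$.

An inequality $\dot\alpha\le-f_1+f_2$ with $f_1,f_2\ge0$ implies $|\dot\alpha|+f_1\le-2\dot\alpha+3f_2$. Integrating in $y$ and using Young's inequality, we obtain
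$$\int|\dot\alpha|\,dy+\frac{c(m^o_x)^2}{p_x\log N}\le2\dot{\hat m}_x+\frac C{\log N}\Big(\mathcal W^o_x+\frac{\delta_x^2+\bar p_x}{p_x}\Big).\tag{23}$$

Next let $r_{xy}>0$. Write $s_{xy}=m_y/4+s^o$, where $s^o\le\sigma^o$ is the contribution of labels $z$ with $r_{yz}>0$. Only these labels contribute to $\dot s_{xy}$. From (6) and $k_{xzz'}\le C\max(1,\hat r_{xy}/\hat r_{xz})k_{xyz'}$ we get $|\dot s_{xy}|\le C(1+\sigma/\hat r)s^o$. Hence $|\dot s_{xy}|/s_{xy}\le C(1+\sigma^o/\hat r)$. Together with (20), this gives
$$\int|\dot\omega|\,dy\le5K^2\int|\dot\alpha|\,dy+\frac C{\log K}(\mathcal W_x^o+1).$$
Multiply by $C/\theta$ and add $K^3/2$ times (23). This proves (21).

For (22), change first $p_x$ to $p_y$ and then $r_{xz}$ to $r_{yz}$. This gives
$$|\alpha_{xz}-\alpha_{yz}|\le\mathbf 1_{\{0<r_{xz}<p_x\}}+Cr_{xy}/\Delta_{xyz}.$$
So $|\hat m_x-\hat m_y|\le m_x^o+C\sigma_{xy}$. Also $\min(1,|\log(s_{xz}/s_{yz})|)\le Cr_{xy}k_{xyz}$. Combine these bounds with (6) and the second inequality in (20). ∎

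### The functional

Put
$$q_x=w_x\big(\xi_x\cdot G(\hat F_x)\xi_x+\varepsilon\big),\qquad\lambda_x=K(\lambda_x^0+\tilde\lambda^0_x)\in[0,1].$$
Say that $x$ is *attached* to a heavy atom $J$ if $r_{xJ}(0)\le2r_0$. Define $Q=\int Q_x\,dx$, where
$$Q_x=\exp(-\lambda_x)\cdot\begin{cases}\min\{q_x+p_J^2,\ \gamma(\varrho_{xJ}^2+p_J^2)\}&\text{if $x$ is attached to }J,\\ q_x&\text{otherwise.}\end{cases}$$
For fixed $\varepsilon$ these functions are Lipschitz in time, uniformly in $x$. We have $p_x\le p_J+\varrho_{xJ}$, and the mass attached to $J$ is at most $2|J|$. Therefore
$$p_x^2\le C_\gamma Q_x,\qquad C_\gamma^{-1}Q\le\|\xi\|_{L^2}^2+\varepsilon\le C_\gamma Q,\qquad p_J^2\le C_*Q.\tag{24}$$

Call $x$ *captured* at time $t$ if it is attached and the second entry attains the minimum. Call it *free* otherwise.

A free attached label satisfies $p_x+p_J\le C_K\sqrt\gamma\,\varrho_{xJ}$, and hence $\varrho_{xJ}\le3r_{xJ}\le9d_x$. An unattached label has $d_x=r_0$, and every label has $p_x\le3\eta r_0$. So every free $x$ has $p_x\le d_x/2$, and $\hat m_x\le\eta$ by Lemma 4(c). As $K^3\eta\le1$, every free $x$ satisfies
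$$C_\theta^{-1}\le w_x\le C_\theta,\qquad p_x^2\le C_\theta\gamma d_x^2,\qquad\varrho_{xJ}\ge2p_J\ \text{ for all }J.\tag{25}$$
In particular, labels with $d_y=0$ are captured. Finally,
$$\min(p_x,p_y)^2\le C_\theta Q_y\qquad\text{if $x$ is free and }r_{xy}\le d_x/2.\tag{26}$$
For free $y$ this follows from (25). For captured $y$, use $Q_y\ge c\gamma d_y^2\ge c\gamma d_x^2/4$.

## 7. The differential inequality

**Proposition 10.** *For large $n$,*
$$\dot Q\le\big(C\theta(R+\tilde R)+C_\theta M+C_*S\big)Q.$$

*Proof.* Put $\bar w_x=\exp(-\lambda_x)w_x$ for free $x$, and $\bar w_x=0$ for captured $x$. Define
$$\mathcal D=\iint D_{xy},\qquad\mathcal D_0=\iint_{x,y\text{ free}}D_{xy},\qquad\mathcal D_1=\iint_{y\text{ captured}}\bar w_xD_{xy},$$
$$\mathcal D_2=\int_{\text{captured}}|J|\varrho_{xJ}\,dx,\qquad\mathcal G=\int(\mathcal W^o_x+\tilde{\mathcal W}^o_x)Q_x\,dx .$$
In $\mathcal D_2$, $J$ is the atom to which $x$ is attached.

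For two labels captured at the same $J$ we have $D_{xy}\le4(\varrho_{xJ}+\varrho_{yJ})$. If $r_{xy}\ge r_0$, then $\delta_{xy}\le C_*(p_x+p_y)$. Hence
$$\mathcal D\le\mathcal D_0+C_\theta\mathcal D_1+C\mathcal D_2+C_*Q.\tag{27}$$

Call a term *negligible*, and denote it by $\mathcal N$, if it is bounded by
$$C_\gamma\sqrt\eta\,(\mathcal D+\mathcal D_2+\mathcal G)+C_*SQ .$$

**Step 1: three negligible integrals.** For $0\le\tau\le1$ and $p\ge\sqrt\varepsilon$,
$$\tau p\,\delta_{xy}\le\sqrt\eta\,D_{xy}+C\Big(\frac\tau{\sqrt\eta}+\sqrt\varepsilon\Big)\frac{\tau p^2}{\hat\varrho_{xy}}.\tag{28}$$
This is Young's inequality if $\varrho_{xy}\ge\varepsilon$, and it follows from $\delta_{xy}\le2$ otherwise.

Put $o_{xy}=|\{z:\varrho_{xz}\le\varrho_{xy},\ \varrho_{yz}>0\}|$. We claim that
$$\iint\sigma_{xy}\min(p_x,p_y)\delta_{xy},\qquad\iint o_{xy}p_x\delta_{xy},\qquad\sum_J|J|p_J\delta_J\tag{29}$$
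are negligible.

For the first, use (28), (8) and $\sigma_{xy}\le\sigma^o_{xy}+\sigma^o_{yx}$.

For the second, note that $\int o_{xy}/\hat\varrho_{xy}\,dy\le2(\mathcal W^o_x+\tilde{\mathcal W}^o_x)$. If $\varrho_{xy}<\max(d_x,\tilde d_x)$, then $o_{xy}\le\eta$. The other $y$ contribute at most $C_*S$ to this integral, by (7) for both solutions. Now apply (28).

For the third, use (28) with $\tau=1$, together with
$$\int_{\varrho_{xJ}>0}dx/\hat\varrho_{xJ}\le C_*S.\tag{30}$$

**Step 2: differentiating $Q$.** By (18) and (29), derivatives of the terms $p_J^2$ are negligible. By Lemma 4(b), the terms $\gamma\varrho_{xJ}^2$ contribute at most $-c\gamma\mathcal D_2$.

For free $x$ we have $\frac d{dt}\hat F_x=-\int(\omega\dot e+\dot\omega e)\,dy+O(1)$. With $G=G(\hat F_x)$, it follows that
$$\begin{aligned}\dot q_x\le{}&2w_x\xi_x\cdot G\dot\xi_x+w_x(\xi_x\cdot G\xi_x)\int\omega\,\big(\nabla_e\psi-\Gamma(\hat F_x,\xi_x)\big)\cdot\dot e\,dy\\&+\Big(\frac C\theta\int|\dot\omega|\,dy-K^3\dot{\hat m}_x\Big)q_x+C_*(Sq_x+\varepsilon\mathcal W_x).\end{aligned}$$
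The last term accounts for the summand $\varepsilon$ in $q_x$ and, by (9), for the variation of $(F^\varepsilon_y,m^\varepsilon_y)$ in $\psi$. Inserting (18), (20) and (21) gives
$$\begin{aligned}\dot Q\le{}&-\int\dot\lambda_xQ_x-c\gamma\mathcal D_2+\theta\mathcal G-I_1+I_2\\&+\int_{\text{free}}\big[C_K(m_x+m_x^o+\delta_x)\delta_x-c_N(m_x^o)^2\big]p_x\,dx+\mathcal N,\end{aligned}\tag{31}$$
where
$$I_1=\iint(\bar w_x\xi_x-\bar w_y\xi_y)\cdot(e_{xy}-\tilde e_{xy}),$$
$$I_2=\iint\bar w_x(\xi_x\cdot G\xi_x)\,\omega\,\big(\nabla_e\psi-\Gamma(\hat F_x,\xi_x)\big)\cdot\dot e_{xy}.$$

**Step 3: the quadratic terms.** We show that
$$\int_{\text{free}}(m_x+\delta_x)\delta_xp_x\,dx\le C_\theta\sqrt\gamma\,\mathcal D_1+\mathcal N.\tag{32}$$
Let $m'_x=|\{z:\varrho_{xz}=0\}|$. Then $m_x\le m'_x+\delta_x$, and $m'_x\le o_{xy}$ whenever $\varrho_{xy}>0$. Writing $\delta_x^2$ as a double integral and ordering its two labels by $\varrho_{x\cdot}$ gives
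$$(m_x+\delta_x)\delta_x\le C\int(o_{xy}\delta_{xy}+m_y'\delta_{xy}^2)\,dy .$$
The first summand is covered by (29). For the second there are two cases.

If $d_y=0$, then $p_x\le C_\theta\sqrt\gamma\,\varrho_{xy}$ by (25), which gives the term $C_\theta\sqrt\gamma\,\mathcal D_1$. If $d_y>0$, then $m'_y\le\eta$ and $p_x\le p_y+\varrho_{xy}$, so
$$m'_y\delta_{xy}^2p_x\le2\eta D_{xy}+2o_{yx}p_y\delta_{xy}.$$
This is negligible after integration, which proves (32).

**Step 4: dissipation.** We show that
$$I_1\ge c_\theta\mathcal D_0+2\mathcal D_1-C_K\int_{\text{free}}m^o_x\delta_xp_x\,dx-\mathcal N.\tag{33}$$
The integrand of $I_1$ is symmetric and equals
$$\bar w_xD_{xy}+(\bar w_x-\bar w_y)\,\xi_y\cdot(e_{xy}-\tilde e_{xy}).$$

If both labels are free, name them so that $p_y\le p_x$. By (22), the second term is bounded in absolute value by
$$C_K(\sigma_{xy}+m_x^o+|\lambda_x-\lambda_y|)\min(p_x,p_y)\,\delta_{xy}.$$
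The part with $\sigma$ is covered by (29), and the part with $m^o_x$ appears in (33). By Young's inequality and Lemma 6(b), the part with $\lambda$ integrates to at most $\sqrt\eta\,\mathcal D+C_*L^{-1}(\mathcal G+Q)$. This is negligible for large $n$.

Suppose now that $x$ is free and $y$ is captured at $J$. We must bound $|\xi_y|\delta_{xy}$, and we distinguish three cases.

* If $r_{xy}\ge r_0$, it is at most $C_*(p_x^2+p_y^2)$.
* If $r_{xy}<r_0$ and $p_J\le\varrho_{yJ}$, it is at most $4\varrho_{yJ}$. Such free $x$ have mass at most $\eta^2\le2\eta|J|$, so the total is at most $C\eta\mathcal D_2$.
* If $p_J>\varrho_{yJ}$, then $|\xi_y|\le2p_J$, and $\varrho_{xy}\ge\varrho_{xJ}/2$ by (25). Apply (28) and (30).

All three contributions are negligible, which proves (33).

**Step 5: rotation.** We show that
$$I_2\le C\theta(\mathcal G+\mathcal D_1+RQ)+C_\theta\int(\mathcal W_x^{\mu_1}+\mathcal T_x)Q_x+C_N\eta\int_{\text{free}}(m_x^o)^2p_x+\mathcal N.\tag{34}$$
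By (16), $r\dot e=\beta g+O(\pi+\sigma\sigma^o+r)$. By (9) and (20),
$$|\hat F_x-F_y^\varepsilon+m_y^\varepsilon e|\le C\min(1,K^2\hat m_x+\sigma^o+r).$$
Apply Lemma 8, and use the term $-\beta|g|^2/\theta$ in Young's inequality. We obtain
$$r\,(\nabla_e\psi-\Gamma)\cdot\dot e\le C\theta\sigma^o+C_\theta(\sigma\sigma^o+r)+C_K\sigma\hat m_x^2+C\theta m_y\frac{|P_{xy}\xi_x|^2}{|\xi_x|^2}+\frac C\theta\pi .$$
We multiply by $\omega/r$ and by $\bar w_x\xi_x\cdot G\xi_x\le Q_x$, and integrate using (20). The first term gives $C\theta\mathcal G$. The second is negligible by (8). Three terms remain.

*The term $\sigma\hat m_x^2$.* If $r\ge p_x$, then $\hat m_x\le2\sigma^o$, and (8) applies. If $0<r<p_x$, then $\sigma\hat m_x^2\le\eta(\sigma^o+m_x^o)$. Since $\omega/r\le N/p_x$, the total is at most $C_N\eta\int_{\text{free}}(m_x^o)^2p_x+\mathcal N$.

*The term with $m_y$.* Apply (19). Its dissipative part gives $C\theta\mathcal D_1$ when $d_y=0$, because then $p_x\le r$. It gives $C_N\eta\mathcal D$ when $d_y>0$, because then $m_y\le\eta$. The other part is at most
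$$C_\theta\iint_{x\text{ free},\ \omega_{xy}>0}\frac{m_y}{\hat r_{xy}}\min(p_x,p_y)^2 .$$
Pairs with $r_{xy}>d_x/2$ contribute $C_*SQ$, by (7). For the other pairs, observe that
$$\omega_{xy}>0\quad\Longrightarrow\quad Km_x\le s_{xy}\le s_x(1/k_{xyz})\ \text{ for all }z.\tag{35}$$
Since $m_y/\hat r_{xy}=\int_{r_{yz}=0}k_{xyz}\,dz$, inequalities (26) and (35) bound their contribution by $C_\theta\int\mathcal T_yQ_y\,dy$.

*The term with $\pi$.* Only non-collinear triples contribute. Let $\varphi$ be the angle of the triangle at $X_x$. The distance from $X_z$ to the line $X_xX_y$ is $r_{xz}\sin\varphi$, so
$$\pi_{xyz}=r_{xz}\sin\varphi\,\Big|\frac1{r_{xz}}-\frac1{r_{yz}}\Big|\le\frac{r_{xy}\sin\varphi}{r_{yz}} .$$
Together with (6) and (20), this gives
$$\frac{\omega_{xy}\pi_{xyz}}{r_{xy}}\le\min\Big(Ck_{xyz},\ \frac{\sin\varphi}{r_{yz}},\ \frac{C_N}{\Delta_{xyz}+p_x}\Big).\tag{36}$$
There are three kinds of triples.

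* Those with $\Delta_{xyz}>d_x/2$ contribute $C_*SQ$, by (7).
* For those with $\sin\varphi\le\theta^2$, the right side of (36) is at most $C\min(k_{xyz},\theta^2/\hat r_{yz})$, since $p_x\ge\sqrt\varepsilon$ and $n$ is large. By (14), they contribute at most $C\theta^{-1}\int(\mathcal W_x^{\mu_1}+S+\theta^2R)Q_x$.
* For the rest, $\theta^2|\xi_x|\le|P_{xy}\xi_x|+|P_{xz}\xi_x|$. Apply (19) to both projections. By (36), the dissipative parts are at most $C_N(D_{xy}+D_{xz})$. The remaining label ranges over a set of mass at most $\eta$, so these parts are negligible. By (26) and (35), the other parts contribute at most $C_\theta\int\mathcal T_zQ_z\,dz$.

This proves (34).

**Step 6: summation.** Insert (33) and (34) into (31). By Young's inequality, the term $-c_N(m_x^o)^2p_x$ absorbs all other terms containing $m_x^o$, at the cost of $C_N\delta_x^2p_x$. Now apply (32).

The resulting coefficient of $\mathcal D_1$ is at most $-2+C\theta+C_N\sqrt\gamma\le-1$. By (27), for small $\eta$ the negative multiples of $\mathcal D_0,\mathcal D_1,\mathcal D_2$ absorb the dissipative part of $\mathcal N$. We are left with
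$$\dot Q\le C\theta\mathcal G+\int\big(C_\theta\mathcal W_x^{\mu_1}+C_\theta\mathcal T_x-\dot\lambda_x\big)Q_x\,dx+(C\theta R+C_*S)Q .$$
Apply (15) with $\tau=\theta/C_\theta$, and then (14) with $\tau=1$ to both solutions. All terms $\mathcal W^{\mu_1}_x$ and $\tilde{\mathcal W}_x^{\mu_1}$ then have coefficients of type $C_\theta$. Since $K\ge C_\theta$, Lemma 6(b) shows that $-\dot\lambda_x$ absorbs them, up to $C_*S$. ∎

## 8. End of the proof

Choose $K$ so large that $C_\theta/\log K\le\theta$. By Lemma 6(a), the rate in Proposition 10 then has budget
$$B\le C\theta n+C_*,$$
where $C$ is independent of all five parameters. We may therefore assume that $\theta$ was chosen with $C\theta\le1/4$.

The function $\|\xi(t)\|_{L^2}^2$ is continuous, vanishes at $0$, and is not identically zero on $[0,T]$. For large $n$ and $0\le j\le n$, put $L_j=2^{2n-j}$, and let $t_j$ be the first time at which this function equals $\exp(-L_j)$. Thus $t_0<\dots<t_n\le T$.

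Apply Proposition 10 on $[t_j,t_{j+1}]$ with $L=L_j$. By (24), $\log Q$ increases there by at least $L_j/2-C_*$. Dividing by $L_j$ gives
$$\frac12\le H_{L_j}(t_{j+1})-H_{L_j}(t_j)+2^{-n}\operatorname{poly}(n).$$
Since $H_L$ is nonincreasing in $L$, we have $H_{L_j}(t_{j+1})\le H_{L_{j+1}}(t_{j+1})$. The sum over $0\le j<n$ therefore telescopes:
$$\frac n2\le B+o(1)\le\frac n4+C_*+o(1).$$
This is false for large $n$. Proposition 3 follows, and with it Theorems 1 and 2. ∎
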